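\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{goal}{Goal}

\newcommand{\eps}{\epsilon}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\one}{\mathbf{1}}

\title{The Optimal Treewidth for $(1+\eps)$-Embeddings of $K_h$-Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to an absolute constant factor, the smallest treewidth into which all $n$-vertex $K_h$-minor-free graphs embed stochastically with expected distortion $1+\eps$. The result covers all $n\ge h\ge5$ and $\eps\in(0,1)$. For $n\ge(h/\eps)^3$ the answer is
\[
\Theta\left(\frac{\log n}{\eps}\left(1+\frac{h^2}{\log(h\eps^{-1}\log n)}\right)\right).
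\]
This improves Le's recent bound $O_h(\log n/\eps)$. In particular, the excluded minor does not affect the leading term: treewidth $O(\log n/\eps)+2^{O(h^2)}$ suffices.

A single balanced cut with $k$ portals can lose a factor $1+\Omega(h^2/k)$. We show that such a loss is incurred only once in every $\Theta(\log k)$ levels of the recursion, and that this frequency is unavoidable.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A stochastic embedding into graphs of small treewidth turns dynamic programs into approximation schemes. If the expected distortion is $1+\eps$ and the treewidth is $t$, then problems such as $k$-MST can be approximated within $1+\eps$ in time $2^{O(t)}n^{O(1)}$. Cohen-Addad, Le, Ma.~Pilipczuk, and Mi.~Pilipczuk~\cite{CLPP23} achieved polylogarithmic treewidth for planar and minor-free graphs of polynomial aspect ratio. Chang et al.~\cite{CCCLPP25} lowered the planar bound to $O(\log^3n/\eps)$ and conjectured $O(\log n/\eps)$. Le~\cite{Le26} proved this conjecture and obtained $O_h(\log n/\eps)$ for $K_h$-minor-free graphs. The dependence on $n$ matches a lower bound of Carroll and Goel~\cite{CG04}.

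The constant in Le's bound comes from the Robertson--Seymour structure theorem and from a hitting set theorem with exponential dependence on $h$. It ends up in the exponent of the running time $n^{O_h(1/\eps)}$. For the treewidth of the graph itself, the right dependence on $h$ was found only recently: Conroy, Le, and Spalding-Jamieson~\cite{CLS26} proved the separator bound $O(h\sqrt n)$ conjectured in~\cite{AST90}; see also Lin~\cite{Lin26}. We ask the corresponding question for embeddings.

Let $\tau(n,h,\eps)$ be the least $t$ such that every $K_h$-minor-free graph with edge lengths and at most $n$ vertices has a dominating stochastic embedding into graphs of treewidth at most $t$ with expected distortion at most $1+\eps$. Hosts may have Steiner vertices.

\begin{goal}\label{goal}
Determine $\tau(n,h,\eps)$ as a function of all three parameters.
\end{goal}

\subsection{Our Results}

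We achieve Goal~\ref{goal}. From here on, all hidden constants are absolute.

\begin{theorem}\label{thm:main}
For all $n\ge h\ge5$ and $\eps\in(0,1)$,
\[
\tau(n,h,\eps)=\Theta\bigl(\min\{n,\ h\sqrt n,\ T_1+T_2\}\bigr),\qquad
T_1=\frac{\log(2+\eps^2n)}{\eps},\quad
T_2=\frac{h^2\log n}{\eps\log(h\eps^{-1}\log n)}.
\]
The upper bound is attained by hosts $H$ with $V(H)=V(G)$, which can be sampled in time $f(h)\,n^{O(1)}$ for a computable function $f$.
\end{theorem}

The first two terms of the minimum correspond to taking $H=G$. Distinguishing whether $\eps^{-1}\log n$ exceeds $2^{h^2}$ gives the first bound below; the second is immediate.

\begin{corollary}\label{cor:simple}
$\tau(n,h,\eps)=O(\log n/\eps)+2^{O(h^2)}$, and $\tau(n,h,\eps)=O\bigl(\frac{h^2}{\log h}\cdot\frac{\log n}{\eps}\bigr)$.
\end{corollary}

So for large $n$, the planar bound holds with one and the same constant in every proper minor-closed class. The approximation schemes of~\cite{Le26} then run in time $f(h)\,n^{O(1/\eps)}$ (Section~\ref{sec:apps}).

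The upper bound combines two constructions. In both statements, $G$ is a $K_h$-minor-free graph with at most $n$ vertices, $n\ge h\ge5$, and $c_0$ is a sufficiently large constant.

\begin{theorem}[Small width]\label{thm:small}
If $k\ge c_0h^2$, then $G$ embeds into graphs on $V(G)$ of treewidth $O(k)$ with expected distortion $\exp\bigl(O\bigl(\frac{h^2\log n}{k\log h}\bigr)\bigr)$.
\end{theorem}

\begin{theorem}[Large width]\label{thm:large}
Suppose that $h^{c_0}\le k\le n$ and
$\delta:=\frac1k\bigl(\log(2+n/k^2)+\frac{h^2\log n}{\log k}\bigr)\le1$.
Then $G$ embeds into graphs on $V(G)$ of treewidth $O(k)$ with expected distortion $1+O(\delta)$. The embedding can be sampled in time $f(h)\,n^{O(1)}$.
\end{theorem}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
The graph $G$ itself has treewidth $O(\min\{n,h\sqrt n\})$ by~\cite{CLS26}. Let $k=c(T_1+T_2)$ for a large constant $c$; we may assume $k\le n$. We have $k\ge ch^2/2$, $k\ge1/\eps$, and $\log k=\Omega(\log(h\eps^{-1}\log n))$. Hence $\delta=O(\eps/c)$. If $k\ge h^{c_0}$, apply Theorem~\ref{thm:large}. Otherwise $\log h=\Omega(\log k)$, and we apply Theorem~\ref{thm:small}. In this second case $n$ is bounded by a function of $h$, so the distribution can be found by a linear program over all hosts.
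\end{proof}

The lower bound is proved in Section~\ref{sec:lower}.

\subsection{Key Technical Ideas}

We start from the method of~\cite{Le26}. By the minimax principle, it suffices to handle one weighting of the edges. We cut the graph into balanced pieces, reroute the cut edges through $k$ portals, and recurse. Balls of prescribed measure, and level sets of a ratio of two distances, also come from that paper. We do not use the hitting set theorem.

On a surface of genus $\Theta(h^2)$, one cut can increase the weighted length by a factor $1+\Omega(h^2/k)$. Analysing each level separately therefore cannot beat $h^2\log n/\eps$. We amortize over levels in two ways.

\paragraph{Small width.} A piece with no cheap cut can be used to make prescribed pairs of branch sets adjacent. Several such pieces, if well connected to each other, together contain a larger clique minor than any one of them supplies. So only a few pieces are expensive, and $\Theta(\log h)$ levels cost $O(h^2/k)$ in total. Inside a piece we adapt the sweep and the hitting walks of~\cite{CLS26}, which build on~\cite{AST90,PRS94}. That sweep may drop a branch set. Ours may not, because the branch set is also needed in the other pieces.

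\paragraph{Large width.} When $k\ge h^{c_0}$, we can afford the polynomial structure theorem~\cite{GSW25}. Genus is shared among disjoint pieces, so it is paid for once per torso. Vortices add little to the width, because our cuts meet them in few vertices. Only those steps down the clique-sum tree that shrink the graph by a factor $\sqrt k$ cost anything.

\paragraph{The lower bound.} We take a graph of genus $O(h^2)$ and size $k^{O(1)}$ that forces a loss of $\Omega(h^2/k)$, and substitute it into its own edges $\Omega(\log n/\log k)$ times.

\section{Preliminaries}

Logarithms are in base $2$, and $\log^+x=\max\{0,\log x\}$. Graphs are connected unless stated otherwise. Edge lengths $\ell$ are positive, since edges of length zero can be contracted first. We write $d_R$ for the metric of a graph $R$, $E(X,Y)$ for the set of edges between $X$ and $Y$, and $\partial X$ for the set of edges leaving $X$.

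A random host $H$ with $V(H)\supseteq V(G)$ is \emph{dominating} if always $d_H\ge d_G$ on $V(G)$. Its expected distortion is the maximum of $\bbE\, d_H(u,v)/d_G(u,v)$; it suffices to bound this ratio on edges.

In the upper bounds we fix $d=d_G$. Every graph that we consider has its vertices in $V(G)$, and each of its edges $uv$ has length $d(u,v)$. Domination is then automatic. We often use that gluing two graphs along a common clique does not increase the maximum of their treewidths.

\paragraph{Masses and cuts.} Given edge weights $w\ge0$ on $R$, a \emph{mass} is a function $m$ on $V(R)$ with $m(v)\ge\sum_{e\ni v}w(e)\ell(e)$. Rescaling the mass always means rescaling $w$ too. If $m(R)\ge1$, let $\Ball(v)$ be the smallest closed ball around $v$ of mass at least $1$, and let $\rho(v)$ be its radius. The function $\rho$ is $1$-Lipschitz.

A \emph{cut} of $R$ is a pair $(Z,F)$, where $Z\subseteq V(R)$ is a set of \emph{portals} and $F\subseteq E(R-Z)$. Its \emph{pieces} are the components of $R-Z-F$, and its \emph{detour} is
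\[
\Delta(Z,F)=\sum_{e\in F}w(e)\bigl(\ell(e)+d_R(e,Z)\bigr).
\]
Here $d_R(e,Z)$ is measured from the nearer end of $e$. When we apply a cut, we restore the edges of $F$ that lie inside a piece, so pieces are induced subgraphs.

A \emph{nested cut} applies a cut to $R$, then cuts to some of the pieces, and so on. Its detour is the sum of the detours. The pieces that are not cut are \emph{final}. For a final piece $A$, let $Z_A$ be the set of portals of all cuts leading to $A$.

\paragraph{Contracting towards portals.} For $A,Z\subseteq V(R)$ with $Z\ne\emptyset$, fix a shortest-path forest rooted at $Z$. Contract each vertex outside $A\cup Z$ into its nearest ancestor in $A\cup Z$. The result $R\langle A,Z\rangle$ is a connected minor of $R$ with vertex set $A\cup Z$, and it contains $R[A\cup Z]$. It joins each $u\in A$ to its root by a path of length at most $d_R(u,Z)$.

\paragraph{Algorithmic minimax.} We use multiplicative weights as in~\cite{FL21,Le26}.

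\begin{lemma}\label{lm:minimax}
Suppose that each object in some family has a cost vector $c\in\mathbb R_{\ge0}^M$, and that for every positive probability vector $y$ an oracle returns an object with $\langle y,c\rangle\le\eta$. Then $O(M\log2M)$ oracle calls give a distribution in which every coordinate has expectation $O(\eta)$.
\end{lemma}
\begin{proof}
Start with all scores equal to $1$. Query the average of the normalized score vector and the uniform vector, so that $c_i\le2M\eta$. Multiply score $i$ by $1+c_i/(2M\eta)\ge2^{c_i/(2M\eta)}$. The total score grows by a factor at most $1+1/M$. After $J=\lceil M\log2M\rceil$ rounds, each coordinate therefore has total cost $O(M\eta(\log M+J/M))=O(J\eta)$. Return a uniformly random one of the $J$ objects.
\end{proof}

\paragraph{Cutting around a shortest path.} Let $s,r\ge0$ be $1$-Lipschitz on $V(R)$. Choose $\theta$ uniformly in $[0,1/3]$, and put $X=\{s\le\theta r\}$. If an edge $xy$ has $x\in X$ and $y\notin X$, then $s(y)-\frac43\ell(xy)\le\theta r(y)<s(y)$. Hence
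\begin{equation}\label{eq:threshold}
r(y)\Pr[x\in X,\ y\notin X]\le4\ell(xy).
\end{equation}
This gives a one-path version of the construction in~\cite{Le26}.

\begin{lemma}\label{lm:path}
Let $P$ be a shortest $u$--$v$ path in $R$. Suppose that the open ball $O=\{x:d_R(u,x)<d_R(u,v)\}$ has mass less than $1$. In polynomial time we can find a connected set $X$ with $V(P)\subseteq X\subseteq O\cup\{v\}$ and $\Delta(\{v\},\partial X\cap E(R-v))\le5$.
\end{lemma}
\begin{proof}
Take $s=d_R(\cdot,V(P))$ and $r=d_R(\cdot,v)$. The set $X$ contains $V(P)$. It is connected because $s-\theta r$ does not increase along a shortest path to $P$. If $x\in X\setminus\{v\}$ and $z\in V(P)$ is nearest to $x$, then
\[
d_R(u,x)\le d_R(u,v)-r(z)+s(x)\le d_R(u,v)-r(x)+2s(x)<d_R(u,v).
\]
By~\eqref{eq:threshold}, the expected detour is at most $5m(O)$. Choose the best of the at most $|V(R)|$ possible sets $X$.
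\end{proof}

\section{The Embedding for Small Width}

The construction rests on the following lemma, proved in Section~\ref{sec:cuts}. For the cost of one balanced cut, it shrinks most of the graph by a factor polynomial in $h$.

\begin{lemma}[Nested Balanced Cuts]\label{lm:nested}
There is a constant $\beta$ such that the following holds when $h$ and $k/h^2$ are sufficiently large. Every $K_h$-minor-free graph $R$ of mass at most $1$ has a nested cut of detour $O(h^2/k)$ in which:
\begin{enumerate}
\item every final piece $A$ has $1\le|Z_A|\le\beta k$ and $m(A)\le1/6$;
\item the final pieces of mass more than $h^{-1/10}$ have total mass at most $1/12$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We may assume that $h$ exceeds any fixed constant. An \emph{instance} consists of a connected minor $R$ of $G$ with $V(R)\subseteq V(G)$, edge weights $w$, and a \emph{boundary} $B\subseteq V(R)$ with $|B|\le2\beta k$. A \emph{host} for it is a graph on $V(R)$ of treewidth at most $3\beta k$ in which $B$ is a clique.

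Let $D(x)\ge1$ be the least number such that each instance with $|V(R)\setminus B|\le x$ has a host satisfying
\[
\sum_{uv\in E(R)}w(uv)\,d_H(u,v)\le D(x)\sum_{e\in E(R)}w(e)\ell(e).
\]
A minimum spanning tree together with a clique on $B$ shows that $D(x)\le n$. Also $D(x)=1$ for $x<1$.

Take an instance with $1\le|V(R)\setminus B|\le x$, scaled so that $\sum_ew(e)\ell(e)=1/6$. Apply Lemma~\ref{lm:nested} with
\[
m(v)=\sum_{e\ni v}w(e)\ell(e)+\frac{\one[v\in B]}{3|B|}+\frac{\one[v\notin B]}{3|V(R)\setminus B|},
\]
reading $0/0$ as $0$. Each final piece $A$ gives a child $R\langle A,Z_A\rangle$ with boundary $(B\cap A)\cup Z_A$. This boundary has size at most $|B|/2+\beta k\le2\beta k$. Call the child \emph{small} if $m(A)\le h^{-1/10}$. A small child has at most $x'=3h^{-1/10}x$ vertices outside its boundary.

For each cut, put a clique on $B$ together with the portals of this cut and its ancestors. Add a host for each child. All these graphs are glued along cliques, so their union is a host for $R$.

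An edge of $R$ that is never cut lies in a child or in one of the cliques. Suppose that $e=uv$ is cut, and let $z$ be the portal of that cut nearest to $e$. If $u$ lies in a final piece, walk in its child from $u$ to its root, and then take a clique edge to $z$. If $u$ is a later portal, take the clique edge to $z$ directly. Do the same for $v$. This gives a $u$--$v$ walk of length at most
\begin{equation}\label{eq:route}
3d_R(u,z)+3d_R(v,z)\le6\bigl(\ell(e)+d_R(e,z)\bigr).
\end{equation}

Weight each edge of a child by the total weight routed over it, and choose the hosts of the children for these weights. The total weighted length of all routes is at most $1/6+O(h^2/k)$. At most $1/12+O(h^2/k)$ of it lies in children that are not small. Since $1\le D(x')\le D(x)$,
\[
D(x)\le\tfrac12D(x')+\bigl(\tfrac12+O(h^2/k)\bigr)D(x).
\]
Thus $D(x)\le(1+O(h^2/k))D(x')$. Iterating $O(\log n/\log h)$ times bounds $D(n)$ by the claimed distortion. The minimax theorem, applied to $R=G$ and $B=\emptyset$, gives the distribution.
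\end{proof}

\section{Nested Balanced Cuts}\label{sec:cuts}

\begin{definition}
Let $R$ have mass $N$. A \emph{giant} is a connected vertex set of mass more than $0.9N$. The graph $R$ is \emph{$k$-robust} if every cut with $|Z|+\Delta(Z,F)\le k$ has a giant piece.
\end{definition}

The main point is that a $K_h$-minor-free graph cannot contain many robust pieces that are well connected to each other. The more pieces there are, the less robustness we need.

\begin{lemma}\label{lm:few}
There is a constant $c_1$ such that the following holds for large $h$ and $1\le r\le h^{1/10}$. Let $R_1,\dots,R_r$ be disjoint connected induced subgraphs of a $K_h$-minor-free graph $G'$. Suppose that each has its own weights and mass, has total mass $N$, and is $k$-robust, where
\[
k\le N\le\frac{k^2\sqrt r}{c_1h^2}.
\]
Then $r\ge2$, and for some $i\ne j$ we can delete fewer than $h^{3/2}$ vertices of $G'$ so that a giant of $R_i$ and a giant of $R_j$ lie in different components.
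\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lm:nested}]
Put $\theta=h^{-1/10}$. Choose a nonempty $Q\subseteq V(R)$ maximizing
\[
h^{3/2}\cdot\#\{\text{components of $R-Q$ of mass at least }\theta/2\}-|Q|.
\]
Then $|Q|\le2h^{3/2}/\theta+1\le k$. By maximality, deleting fewer than $h^{3/2}$ vertices from a component of $R-Q$ cannot leave two components of mass at least $\theta/2$. Our first cut is $(Q,\emptyset)$.

Fix a component $G'$ of $R-Q$, of mass $M$. Choose a constant $j_0$ with $\sum_{j>j_0}j^8\,0.9^{j-1}\le1/12$. Put
\[
r_j=\begin{cases}1&j\le j_0,\\ j^8&j>j_0,\end{cases}\qquad k_j=k\,r_j^{-1/4},\qquad N=\frac{k^2}{c_1h^2}\ge k.
\]
A piece of $G'$ has \emph{class $j$} if its mass lies in $(0.9^jM,0.9^{j-1}M]$. Pieces of mass at most $\theta$ are final. Any other piece has class $j=O(\log h)$, so $r_j\le h^{1/10}$. Rescale its mass to $N$. If it is now $k_j$-robust, declare it final and call it \emph{stuck}. Otherwise apply a cut witnessing that it is not robust, and continue with the new pieces, which have larger classes.

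Pieces of the same class are disjoint. By Lemma~\ref{lm:few} and the choice of $Q$, fewer than $r_j$ pieces of class $j$ are stuck. In particular, none is stuck for $j\le j_0$. The stuck pieces therefore have total mass at most $M/12$. This gives both mass bounds.

In the original scale, cutting a piece $A$ of class $j$ has detour at most $k_jm(A)/N$. Since $\sum_jk_j=O(k)$, the total detour is $O(k/N)=O(h^2/k)$, and every final piece has $|Z_A|=O(k)$.
\end{proof}

\subsection{Keeping Branch Sets Alive}

Fix a $k$-robust graph $R$ of mass $N$ and an integer $p\ge2$. For an edge set $F$, define
\[
\kappa(F)=\min_{Z\subseteq V(R)}\bigl(|Z|+\Delta(Z,F\cap E(R-Z))\bigr).
\]
This function is monotone and subadditive. It is at most $1$ on a set of edges with a common end.

A \emph{state} partitions $V(R)$ into a \emph{core} $W$, a discarded set $X_0$, and at most $p$ connected \emph{branch sets} $X_1,X_2,\dots$. We require that for each $Q$ with $|Q|\le p$, the graph $R[W\setminus Q]$ has a giant component, denoted $W_Q$. By robustness, this requirement holds whenever
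\begin{equation}\label{eq:core}
\text{some $W^*\subseteq W$ has $m(W^*)\ge N/10$ and $\kappa(\partial W^*)\le k-p$.}
\end{equation}

Let $I$ be a nonempty set of indices of branch sets. A set $Q\subseteq W$ \emph{blocks} $I$ if $W_Q$ has no neighbor in $\bigcup_{i\in I}X_i$. The state is \emph{linked} if no $I$ is blocked by fewer than $|I|$ vertices. A pair $(I,Q)$ is \emph{tight} if $Q$ blocks $I$ and $|Q|=|I|$. The next lemma is a form of the usual device of advancing a separation along Menger paths.

\begin{lemma}\label{lm:push}
The following operations keep a linked state linked, provided that the new core satisfies~\eqref{eq:core} and there are at most $p$ branch sets.
\begin{enumerate}
\item[(a)] If there is no tight pair, move any $x\in W$ to $X_0$ or to an adjacent branch set. If $W$ is also connected, we may instead make $\{x\}$ a new branch set.
\item[(b)] If $(I,Q)$ is tight, there are disjoint paths $P_i\subseteq W\setminus W_Q$, for $i\in I$, from a neighbor of $X_i$ to a vertex $q_i\in Q$. \emph{Push} the pair: add $P_i$ to $X_i$, let $W_Q$ be the core, and discard the rest of $W$.
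\end{enumerate}
After a push, $q_i$ is the only vertex of $X_i$ adjacent to the core for $i\in I$. No newly discarded vertex is adjacent to the core.
\end{lemma}
\begin{proof}
(a) Suppose that afterwards $Q$ blocks $I$ and $|Q|<|I|$. If $I$ does not contain a new branch set, then $Q\cup\{x\}$ blocked $I$ before, which is impossible. Otherwise the giant of $W-x-Q$ is not adjacent to $x$, so it equals $W_Q$. If $|I|>1$, then $Q$ blocked the other $|I|-1$ sets. If $|I|=1$, then $Q=\emptyset$ and $W$ is disconnected. Both are excluded.

(b) Contract each $X_i$, $i\in I$, to a source. If the paths do not exist, Menger's theorem gives $I_0\subseteq I$ and $Q_0\subseteq W\setminus W_Q$ with $|I_0|+|Q_0|<|I|$ that meet all paths from the sources to $Q$ through $W\setminus W_Q$. Then $Q_0$ blocks $I\setminus I_0$, a contradiction.

Suppose that after the push $Q'$ blocks $I'$ with $|Q'|<|I'|$. Put $Q^*=Q'\cup\{q_i:i\in I\setminus I'\}$. The giant of $W_Q-Q'$ is not adjacent to any $q_i$ with $i\in I\cap I'$, so it is a component of $W-Q^*$. Hence $Q^*$ blocked $I\cup I'$ before the push. This is impossible, as $|Q^*|<|I\cup I'|$.
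\end{proof}

\subsection{Routing Inside a Robust Piece}

A \emph{request} $(i,I)$ asks that $X_i$ be adjacent to $X_j$ for every $j\in I$.

\begin{lemma}\label{lm:router}
There is a constant $c_2>0$ with the following property. Let $R$ be $k$-robust with mass $N\ge k$. Consider a linked state whose branch sets are at most $p$ single vertices, and in which $\kappa(E(X_0,W))\le k/8$. Suppose that requests $(i_l,I_l)$ satisfy
\[
\sqrt p\Bigl(p+\sum_l\sqrt{|I_l|}\Bigr)\le c_2k^2/N.
\]
Then the branch sets can be enlarged by vertices of $W$ into disjoint connected sets that meet all requests.
\end{lemma}

Put $\Lambda=N/k\ge1$ and $b=k/(8p)$. The hypothesis gives $p\le c_2k$ and $\Lambda\sqrt p\le8c_2b$. Each branch set has a \emph{budget} $b_i\ge b$. Initially $b_i=b$, and we will keep $\sum_ib_i\le k/4$. A linked state is \emph{admissible} if
\[
\kappa(E(X_i,W))\le b_i\quad(i\ge1),\qquad
\kappa(E(X_0,W))\le\frac k8+\frac{m(V(R)\setminus W)}{8\Lambda}.
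\]
Then $\kappa(\partial W)\le k/2$. The initial state is admissible.

An admissible state is \emph{saturated} if no other admissible state arises from it by moving core vertices into the sets $X_0,X_1,\dots$. We can always pass to a saturated state. Such a state has a connected core, and by Lemma~\ref{lm:push} it has no tight pair. For $Y\subseteq W$, write $\partial_WY=E(Y,W\setminus Y)$.

\begin{claim}\label{clm:saturated}
In a saturated state, let $\emptyset\ne Y\subseteq W$ and $m(Y)\le0.8N$.
\begin{enumerate}
\item[(i)] $\kappa(\partial_WY)>m(Y)/(8\Lambda)$.
\item[(ii)] If $\kappa(\partial_WY)\le b-1$, then every branch set has a neighbor in $W\setminus Y$.
\item[(iii)] If $\kappa(\partial_WY)\le b-1$ and $Y$ is connected, then removing $Y$ from the core leaves a linked state.
\end{enumerate}
\end{claim}
\begin{proof}
In each case we may assume $\kappa(\partial_WY)\le k/8$. To \emph{absorb} $Y$ into $X_i$, repeat the following for as long as possible. Push a tight pair if there is one. Otherwise move to $X_i$ a vertex of $Y$ that is still in the core and, if $i\ge1$, is adjacent to $X_i$.

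Let $W'$ be the core after any step. A vertex of $W\setminus(Y\cup W')$ adjacent to $W'$ is the end $q_j$ of the latest push of some $X_j$. Hence $\kappa(\partial(W'\setminus Y))\le k/2+k/8+p$. Also $W'$ contains a giant, so $m(W'\setminus Y)\ge N/10$. Thus~\eqref{eq:core} holds and the state stays linked. For $j\ne i$, the set $E(X_j,W')$ either has only lost edges or consists of edges at $q_j$. So only the bound for $X_i$ needs checking.

If (i) fails, absorb $Y$ into $X_0$. All of $Y$ leaves the core, and the new edges between $X_0$ and the core lie in $\partial_WY$. The result is admissible, contradicting saturation.

If (ii) fails for $X_i$, absorb $Y$ into $X_i$. At the end $X_i$ has no neighbor in $Y\cap W'$. So every edge from $X_i$ to $W'$ lies in $\partial_WY$ or is incident with $q_i$. The core has shrunk and the state is admissible, again a contradiction.

For (iii), discard vertices of $Y$ one at a time for as long as there is no tight pair, keeping the discarded part $Y'$ connected. If we exhaust $Y$, we are done. Otherwise a tight pair $(I,Q)$ appears. Push it, and let $W'$ be the new core.

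In the original state, $Q$ did not block $I$. So $R[W\setminus Q]$ contains a path to $W'$ from a neighbor of one of the original sets $X_i$, $i\in I$. This path must meet $Y'$ before it reaches $W'$, and its part before $Y'$ has no neighbor in $W'$. The portion of this part after its last vertex on a pushed path (all of it, if there is no such vertex) joins $Y'$ to an enlarged set $X_j$ with $j\in I$. Add that portion and $Y'$ to $X_j$, and go on absorbing $Y$ into $X_j$. At the end, every edge from $X_j$ to the core lies in $\partial_WY$ or is incident with $q_j$. This contradicts saturation.
\end{proof}

Still in a saturated state, define $\Ball(v)$ and $\rho(v)$ inside $R[W]$. A \emph{hop} is a pair $u,v\in W$ such that $uv$ is an edge, $u\in\Ball(v)$, or $v\in\Ball(u)$. Call $f:W\to\mathbb Z$ \emph{slow} if it changes by at most $1$ along each hop.

\begin{claim}\label{clm:expand}
In a saturated state the following hold.
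\begin{enumerate}
\item[(i)] For every slow $f$ there is $\nu$ with $\sum_{v\in W}m(v)(f(v)-\nu)^2=O(N\Lambda^2)$.
\item[(ii)] For a large constant $c$ and each branch set $X_j$, the set $Y_j$ of vertices within $c\Lambda$ hops of a core neighbor of $X_j$ has mass at least $N/p$.
\end{enumerate}
\end{claim}
\begin{proof}
Let $f$ be slow and $\{f\le i\}\ne\emptyset$. We first find a set $Y$ with
\begin{equation}\label{eq:layer}
\{f\le i\}\subseteq Y\subseteq\{f\le i+1\},\qquad \kappa(\partial_WY)\le10\,m(\{i\le f\le i+3\}).
\end{equation}
Let $L=\{i+1\le f\le i+2\}$. Scan $L$ in order of increasing $\rho$, and greedily choose a set $Z$ of vertices whose balls are disjoint. Then $|Z|\le m(\{i\le f\le i+3\})$, and $d_R(y,Z)\le2\rho(y)$ for $y\in L$. Take $Y=\{s\le\theta\rho\}$, where $s$ is the distance to $\{f\le i\}$ in $R[W]$. The inclusions hold, and every edge of $\partial_WY$ has its outer end in $L$. By~\eqref{eq:threshold}, the expected detour through $Z$ is at most $9m(L)$. This proves~\eqref{eq:layer}.

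For (i), let $\nu$ be a median of $f$ and put $a_i=m(\{f\le i\})$. For $i\le\nu-2$, \eqref{eq:layer} and Claim~\ref{clm:saturated}(i) give $a_{i+3}\ge(1+\frac1{80\Lambda})a_{i-1}$. The same holds for $-f$. So $m(\{|f-\nu|\ge x\})=O(N)e^{-\Omega(x/\Lambda)}$, which implies (i).

For (ii), let $f$ be the hop distance from the core neighbors of $X_j$. If $m(Y_j)<N/p=8b\Lambda$, then some four consecutive levels between $0$ and $c\Lambda$ have total mass at most $b/20$. Now~\eqref{eq:layer} contradicts Claim~\ref{clm:saturated}(ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:router}]
Pass to a saturated state. Take a request $(i,I)$, where $I$ now consists of the $y\ge1$ indices that are not yet served. We will serve at least $\sqrt y/2$ of them.

Apply Claim~\ref{clm:expand} to the hop distance from the core neighbors of $X_i$. Since $m(Y_i)\ge N/p$, we have $\nu=O(\Lambda\sqrt p)$. By Chebyshev's inequality, all of $W$ except mass $N/(2p)$ lies within $O(\Lambda\sqrt p)$ hops of these neighbors. For $j\in I$, let $Y'_j$ be the part of $Y_j$ that lies this close. Then $m(Y'_j)\ge N/(2p)$.

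\emph{A short hitting walk.} We use a weighted, dual form of the transport argument of~\cite{CLS26,Lin26}. In $L^2(W,m)$ put $u_j=\one_{Y'_j}/m(Y'_j)$, so that $\|u_j\|^2\le2p/N$. For $S\subseteq I$, let $u_S$ be the average of the $u_j$ with $j\in S$. Let $f_S(v)$ be the least number of hops in a walk that meets $Y'_j$ for every $j\in S$ and ends at $v$. This function is slow.

Put $\alpha_s=\bbE\langle f_S,u_S\rangle$, where $S$ is a uniformly random $s$-subset of $I$. Then $\alpha_1=0$. Since $f_{S\cup\{j\}}=f_S$ on $Y'_j$, we have $\alpha_{s+1}=\bbE\langle f_S,u_{I\setminus S}\rangle$. The variance bound for sampling without replacement gives $\bbE\|u_S-u_I\|^2\le2p/(sN)$. As $u_{I\setminus S}-u_S$ is orthogonal to the constants, Claim~\ref{clm:expand}(i) and Cauchy--Schwarz give
\[
\alpha_{s+1}-\alpha_s\le O(\Lambda\sqrt N)\,\bbE\|u_{I\setminus S}-u_S\|
=O(\Lambda\sqrt p)\Bigl(\frac1{\sqrt s}+\frac1{\sqrt{y-s}}\Bigr).
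\]
Hence $\alpha_y=O(\Lambda\sqrt{py})$, and some walk with this many hops meets every $Y'_j$.

\emph{Using a part of the walk.} Split the walk into $\lceil\sqrt y\rceil$ parts of $O(\Lambda\sqrt p)$ hops. One part meets $\lceil\sqrt y/2\rceil$ of the sets $Y'_j$. Join it to a neighbor of each corresponding $X_j$, using at most $c\Lambda$ hops each. Join it also to a neighbor of $X_i$. Altogether this uses $O(\Lambda\sqrt p)$ hops.

Let $Y$ consist of the vertices just used and, for each hop that is not an edge, the set given by Lemma~\ref{lm:path} in $R[W]$. Then $Y$ is connected and $\kappa(\partial_WY)=O(\Lambda\sqrt p)\le b-1$. It is covered by at most $k/8$ open balls of mass less than $1$ and at most $k$ single vertices. By robustness, these vertices have total mass less than $N/10$. So $m(Y)\le0.8N$.

Add $Y$ to $X_i$ and raise $b_i$ by $\kappa(\partial_WY)$. The new state is linked by Claim~\ref{clm:saturated}(iii), and therefore admissible.

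Each such step lowers $\sqrt y$ by at least $1/4$. So all requests are met after $O(\sum_l\sqrt{|I_l|})$ steps. The budgets rise by $O(\Lambda\sqrt p\sum_l\sqrt{|I_l|})=O(c_2k)\le k/8$ in total, as required.
\end{proof}

\subsection{Proof of Lemma~\ref{lm:few}}

In a graph with $r\ge2$ pairwise nonadjacent terminals, call two terminals \emph{$L$-connected} if no set of fewer than $L$ nonterminals separates them. This relation is transitive. Cheriyan and Salavatipour~\cite{CS07} proved that if all terminals are pairwise $L$-connected, then there are $\Omega(L/\log r)$ trees that each contain all terminals and are otherwise disjoint. Fix $L=O(h\log2r)$ large enough to yield $h$ trees. The hypotheses give $k\ge c_1h^2/\sqrt r$, so $r^3L<h^{3/2}\le k/8$.

We assume that the separator in the lemma does not exist, and construct a $K_h$ minor.

\paragraph{Opening ports.} In each $R_i$ we maintain a linked state, with $p=\lceil h^{3/2}\rceil$, whose branch sets are single vertices called \emph{ports}. Its core $W_i$ is connected, it has no tight pair, and every neighbor of $W_i$ in $R_i$ is a port. The last condition ensures~\eqref{eq:core}. Initially $W_i=V(R_i)$ and there are no ports.

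To \emph{open} $x\in W_i$, make it a new port. Then push tight pairs for as long as possible, each time replacing a pushed port by the end of its path. Finally shrink the core to its giant component. By Lemma~\ref{lm:push}, the invariants are preserved.

The \emph{network} is $G'-\bigcup_iW_i$ together with terminals $t_1,\dots,t_r$, where $t_i$ is adjacent to the ports of $R_i$. Any family of paths between terminals that is disjoint outside the terminals survives an opening, since we can extend its paths along the pushed paths.

\paragraph{Connecting the terminals.} Let $\mathcal I$ consist of $t_1$ and the terminals $L$-connected to it in the network, and suppose that some terminal is missing. Keep $\mathcal I$ fixed. Consider a family of fewer than $r^2L$ internally disjoint network paths from $\mathcal I$ to the other terminals, with no internal terminals.

The network is a subgraph of the graph obtained from $G'$ by contracting each $W_i$ to $t_i$. By our assumption, fewer than $r^2L$ nonterminals cannot separate $\mathcal I$ from the other terminals in this graph. So the family has an augmenting path there, which meets terminals only at its two ends. Its first and last edges come from edges of $G'$ that enter two different cores. Opening the two entry vertices yields a larger family in the network.

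Once there are $r^2L$ paths, $L$ of them have the same ends, and we can enlarge $\mathcal I$. Thus all terminals are pairwise $L$-connected after at most $r^3L$ openings in each piece.

\paragraph{Building the minor.} Take $h$ trees as above, pruned so that all leaves are terminals. Each tree joins $t_i$ to between $1$ and $r$ ports. (If $r=1$, open $h$ ports and let each tree be a single edge.) In $R_i$, keep these at most $hr$ ports as branch sets and discard the other ports. Then $\kappa(E(X_0,W_i))\le k/8$.

In each piece and for each tree, request that one of its ports be adjacent to its other ports. Also assign each tree to a piece, with at most $\lceil h/r\rceil$ trees per piece. In that piece, request that one of its ports be adjacent to one port of every other tree. With $p=hr$, the left side of the condition in Lemma~\ref{lm:router} is at most
\[
\sqrt{hr}\,\bigl(hr+h\sqrt r+2h^{3/2}/r\bigr)\le\frac{4h^2}{\sqrt r}\le\frac{4k^2}{c_1N}.
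\]
So for $c_1=4/c_2$, all requests can be met inside the cores. Replace the terminals of each tree by the enlarged branch sets of its ports. We obtain $h$ disjoint, connected, pairwise adjacent sets in $G'$, a contradiction.\qed

\section{Extension to Large Width}

We use the following form of the structure theorem.

\begin{theorem}[Gorsky, Seweryn, and Wiederrecht~\cite{GSW25}]\label{thm:structure}
There are $g=O(h^2)$ and $a=h^{O(1)}$ such that every $K_h$-minor-free graph has a tree decomposition of adhesion at most $a$ with the following property. After deleting at most $a$ apices, each torso is the union of a graph embedded in a surface of Euler genus at most $g$ and at most $a$ disjoint vortices. A vortex meets the embedded graph in vertices $v_1,\dots,v_l$, which lie in this order on the boundary of its own empty disc. It has a path decomposition $(Y_1,\dots,Y_l)$ of width at most $a$ with $v_j\in Y_j$. The structure can be computed in time $f(h)\,n^{O(1)}$.
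\end{theorem}

We may assume that $h^2\le g\le a$, that $a$ exceeds any fixed constant, and that $k\ge a^{10}$. The hypothesis $\delta\le1$ gives $\log n=O(k)$ and $g\log n=O(k\log k)$. Put $n_0=k^2/g$.

\begin{definition}
A \emph{marked graph} is a connected graph cellularly embedded with Euler genus $\gamma\le g$, together with a set $C$ of marked vertices that is covered by at most $2a-\gamma$ faces.
\end{definition}

Connected subgraphs and contractions of a marked graph, with their induced cellular embeddings, are again marked graphs. Indeed, contracting an edge preserves the faces. Deleting an edge splits a face only if it lowers the genus, or if the edge is a bridge and the two parts go to different components. The genus never increases, and the genera of disjoint connected subgraphs sum to at most $\gamma$.

The next lemma embeds a marked graph while keeping all edges between marked vertices. Vertices of large priority $\pi$ get a better guarantee.

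\begin{lemma}\label{lm:surface}
Let $R$ be a marked graph, and let $\pi:V(R)\to[1,\infty)$ have sum at most $\Pi\le n^3$. Put
\[
\delta(v)=\frac1k\Bigl(g+\log^+\frac{\Pi}{\max\{\pi(v),n_0\}}\Bigr).
\]
In polynomial time we can sample a graph $H$ on $V(R)$ and a set $U\subseteq V(R)\setminus C$ such that:
\begin{enumerate}
\item $H$ has a tree decomposition whose bags have $O(k)$ vertices, of which $O(k/a)$ are marked;
\item every edge of $R-U$ belongs to $H$;
\item $\Pr[v\in U]=O(\delta(v))$ for every vertex $v$, and $\bbE\, d_H(u,v)\le(1+O(\delta(u)+\delta(v)))\,d(u,v)$ for every edge $uv$ of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Root the decomposition of Theorem~\ref{thm:structure}. For a node $y$, let $K_y$ be its adhesion set with its parent (empty at the root), and let $V_y$ be the union of the bags in its subtree. Put $n_y=|V_y\setminus K_y|$; we may assume $n_y\ge1$. A child $x$ of $y$ is \emph{heavy} if $n_x>n_y/\sqrt k$, and \emph{light} otherwise. Working upwards, we construct a connected graph $H_y$ on $V_y$, of treewidth $O(k)$, in which $K_y$ is a clique.

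\emph{Embedding one torso.} For each vortex of the torso at $y$, draw the path $v_1\cdots v_l$ along its disc and mark its vertices. Set $\pi(v)=1+\sum_{x:v\in K_x}n_x$, where $x$ ranges over the children of $y$. The sum of $\pi$ over the bag is at most $\Pi=2an_y$. Apply Lemma~\ref{lm:surface} to each component of the embedded graph, and let $U$ be the union of the resulting sets.

Let $A_y$ contain the apices, $K_y$, the sets $K_x$ of heavy children, and one arbitrary vertex of the bag. Add to it a maximal family of disjoint copies of $K_5$ in the embedded graph; there are at most $g$ of them. Then $|A_y|=O(k)$. Let $H^\circ_y$ be the union of the sampled graphs, the vortices, and all edges between $A_y$ and the bag.

The paths $v_1\cdots v_l$ survive in the sampled graphs. So we get a tree decomposition of $H_y^\circ$ by adding $Y_j$ to each bag containing $v_j$, and $A_y$ to every bag. Its width is $O(k)$, since each bag had $O(k/a)$ marked vertices.

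\emph{Attaching a child.} If $x$ is heavy, glue $H_x$ to $H^\circ_y$ along the clique $K_x$. Now let $x$ be light, and put
\[
\delta_x=\frac1k\Bigl(g+\log^+\frac{2an_y}{\max\{n_x,n_0\}}\Bigr).
\]
Let $K'$ be the set of vertices of $K_x$ that lie neither in $A_y$ nor in a vortex. It is a clique of the embedded graph, so $|K'|\le4$. The set $K_x\setminus K'$ is always a clique of $H^\circ_y$. So is $K_x$, unless the event $\mathcal B=\{U\cap K'\ne\emptyset\}$ occurs. We have $\Pr[\mathcal B]=O(\delta_x)$, and for $u,u'\in K_x$,
\begin{equation}\label{eq:bad}
\bbE\bigl[\one_{\mathcal B}\,d_{H^\circ_y}(u,u')\bigr]
\le\bbE\bigl[d_{H^\circ_y}(u,u')-d(u,u')\bigr]+\Pr[\mathcal B]\,d(u,u')=O(\delta_x)\,d(u,u').
\end{equation}

If $\mathcal B$ does not occur, glue $H_x$ along $K_x$. Otherwise split $H_x$ by a random Voronoi partition, in the spirit of~\cite{CKR04}. Let $S_1,S_2,\dots$ be the singletons of $K'$ together with $K_x\setminus K'$, if it is nonempty. Choose independent uniform $\theta_i\in[1,2]$. Let $D_i$ be the set of vertices $v$ for which $i$ minimizes $\theta_id_{H_x}(v,S_i)$. Glue each minor $H_x\langle D_i,S_i\rangle$ to $H^\circ_y$ along the clique $S_i$. In either case, the maximum treewidth does not increase.

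Condition on $H_x$ and its shortest-path forests, which are independent of $H^\circ_y$ and the $\theta_i$. Take an edge $e=vv'$ of $H_x$ and put $\sigma=\ell(e)+d_{H_x}(e,K_x)$. Its ends lie in different sets $D_i,D_j$ with probability $O(\ell(e)/\sigma)$. Indeed, if $\sigma\ge2\ell(e)$, this confines $\ln(\theta_i/\theta_j)$ to an interval of length $O(\ell(e)/\sigma)$, and there are at most five sets.

In that case, the roots $u\in S_i$ and $u'\in S_j$ are within distance $2\sigma$ of $v$ and $v'$ in the respective minors, and $d(u,u')\le5\sigma$. We route $e$ through $u$ and $u'$. By~\eqref{eq:bad} and independence, $\bbE\, d_{H_y}(v,v')\le(1+O(\delta_x))\ell(e)$.

\emph{The total distortion.} Put $\lambda_y=\log\max\{n_y,n_0\}$. An edge of the torso at $y$ has expected stretch $1+O(h^2+\lambda_y-\log n_0)/k$ in $H^\circ_y$. On the way to the root, heavy steps lose nothing. A light step from $x$ to its parent $z$ loses a factor $1+O(h^2+\lambda_z-\lambda_x)/k$. There are at most $2\log n/\log k$ light steps. The total distortion is therefore at most
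\[
\exp\Bigl(\frac{O(1)}k\Bigl(\frac{h^2\log n}{\log k}+\log^+\frac n{n_0}\Bigr)\Bigr)=1+O(\delta).\qedhere
\]
\end{proof}

\subsection{A Cut with Few Marked Portals}

\begin{lemma}\label{lm:faces}
A tree decomposition of a connected graph $R$ can be turned, in polynomial time, into one of no larger width with the following property. If adding a new vertex adjacent to a set $S\subseteq V(R)$ gives a graph of Euler genus at most $\gamma$, then each bag contains $O((\gamma+1)^2)$ vertices of $S$.
\end{lemma}
\begin{proof}
Turn the bags into cliques, and then delete added edges for as long as the graph stays chordal. This gives a minimal triangulation~\cite{RTL76}, and we take its maximal cliques as bags. By~\cite{BT01}, each such bag $\Omega$ has two properties. Any two nonadjacent vertices of $\Omega$ have neighbors in a common component of $R-\Omega$. The neighborhood $Q$ of any such component is a minimal separator, that is, two components of $R-Q$ are each adjacent to all of $Q$.

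Put $j=2\gamma+3$. By Euler's formula, $K_{3,j}$ has Euler genus more than $\gamma$. So a minimal separator contains fewer than $j$ vertices of $S$.

Suppose that $|\Omega\cap S|>2j^2+2$, and fix distinct $x,x'\in\Omega\cap S$. Choose $j$ further vertices of $\Omega\cap S$ one at a time, each with no neighbor in the components used so far. Contract at most two components of $R-\Omega$ into each chosen vertex to make it adjacent to $x$ and $x'$. Each component excludes fewer than $j$ candidates, so this is possible. With the new vertex, we obtain a $K_{3,j}$ minor, a contradiction.
\end{proof}

\begin{lemma}\label{lm:surfacecut}
Let $R$ be a marked graph of genus $\gamma$ and mass $M>0$. Let $t\ge a^2$ and $\eta=(\gamma+1)/t$. In polynomial time we can find disjoint sets $Z,U\subseteq V(R)$ such that:
\begin{enumerate}
\item $1\le|Z|\le t$, $|Z\cap C|=O(a^3)$, and $U\cap C=\emptyset$;
\item each component of $R-Z-U$ has mass at most $M/10$;
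\item $m(U)=O(\eta M)$, and each vertex of $U$ has mass $O(\eta M/t)$;
\item the cut $(Z,\partial U\cap E(R-Z))$ has detour $O(\eta M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $R$ has an edge. Rescale the mass to $N=ct^2/(\gamma+1)\ge a$, for a small constant $c$. Choose a maximal family of disjoint balls $\Ball(z)$ avoiding $C$; it has at most $N$ members. Let $S$ be the union of these balls and $C$. By maximality, $d_R(x,S)\le\rho(x)$ for every $x$.

\emph{A rooted forest.} Take a shortest-path tree in each chosen ball, rooted at its center. Attach the vertices outside $S$ by a shortest-path forest towards $S$. Triangulate the surface by putting an auxiliary vertex in each face and joining it to all corners. Make each marked vertex a child of the auxiliary vertex of one of the at most $2a$ covering faces. Attach the remaining auxiliary vertices as leaves. We obtain a rooted spanning forest $\mathcal F$ with $s\le N+2a$ trees.

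\emph{A separator of root paths.} We follow the dual construction in~\cite[Appendix A]{Le26}. Let $\mathcal D$ be the dual graph without the edges dual to $\mathcal F$. It is connected and has maximum degree at most $3$. By Euler's formula, it has $s+\gamma-2$ more edges than vertices. Repeatedly removing leaves and suppressing vertices of degree two leaves $O(N)$ vertices.

A graph of Euler genus $\gamma$ on $n'$ vertices has a tree decomposition of width $O(\sqrt{(\gamma+1)n'})$, computable in polynomial time from the embedding~\cite{DMW17}. So $\mathcal D$ has one of width $O(\sqrt c\,t)$. Apply Lemma~\ref{lm:faces} to it. Contracting a tree of $\mathcal F$ shows that the triangles incident with this tree can all be joined to one new vertex in the surface. Hence each bag has $O(a^2)$ triangles incident with any given tree.

Replace each triangle in a bag by the three root paths of its corners. A vertex $v$ now lies in the bags that contained a triangle incident with the subtree of $v$. These triangles are connected in $\mathcal D$, since a walk around the subtree crosses only one forest edge, the parent edge of $v$, if there is one. So we have a tree decomposition of the triangulation. Choose at most ten bags whose deletion leaves components of mass at most $N/10$. They consist of at most $t$ root paths, of which $O(a^3)$ meet $C$.

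\emph{Cutting around the paths.} Within $R$, a root path starts with a shortest path from a vertex $x$ to its nearest vertex $v\in S$. If $v\notin C$, it continues with a shortest path to the center $z$ of a chosen ball. The open balls of radius $d_R(x,v)$ around $x$ and of radius $d_R(z,v)$ around $z$ have mass less than $1$ and avoid $C$. Put $v$ into $Z$, and apply Lemma~\ref{lm:path} to these paths with portal $v$.

Let $U$ be the union of the resulting sets, minus $Z$. Each vertex of $U$ has mass less than $1$, we have $m(U)\le2t$, and the detour is at most $10t$. Since $t/N=O(\eta)$, the lemma follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lm:surface}}

We first describe a recursion that is good enough for genus zero. We then show how to reach genus zero with high probability.

\paragraph{The basic recursion.} Let the input have genus at most $\gamma$. A call receives a marked graph $R$ and a boundary $B$, initially empty, with $|B|\le2k$ and $|B\cap C|=O(a^3)$.

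If $\pi(V(R)\setminus B)\le n_0$, return $R$ together with a clique on $B$. Here $R$ has treewidth $O(\sqrt{g(n_0+2k)})=O(k)$. By Lemma~\ref{lm:faces}, applied to the covering faces, it has such a decomposition with $O(a^3)$ marked vertices per bag. We add $B$ to every bag.

Otherwise, let $y$ be a positive probability vector on $V(R)\cup E(R)$. Put $w(e)=y_e/\ell(e)$ and
\[
m(v)=y_v+\sum_{e\ni v}y_e+\frac{\pi(v)\one[v\notin B]}{\pi(V(R)\setminus B)}+\frac{\one[v\in B]}{|B|}+\frac{\one[v\in B\cap C]}{|B\cap C|}.
\]
The total mass is at most $5$. Apply Lemma~\ref{lm:surfacecut} with $t=k$, so that $\eta\le(\gamma+1)/k$. Every piece, including those inside $U$, has mass at most $1/2$. Boundary vertices have mass at least $1/(2k)$, so $U\cap B=\emptyset$.

Charge $1$ to each vertex of $U$ and $(\ell(e)+d_R(e,Z))/\ell(e)$ to each cut edge. The $y$-weighted charge is $O(\eta)$. By Lemma~\ref{lm:minimax}, we can sample such a cut with expected charge $O(\eta)$ on every vertex and edge.

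Put a clique, and a root bag, on $B\cup Z$. For each piece $A$, recurse on $R\langle A,Z\rangle$ with boundary $(B\cap A)\cup Z$. A piece contains at most half of $B$ and half of $B\cap C$, so the invariants persist. All bags have $O(k)$ vertices and $O(a^3)$ marked vertices. Let $U^*$ be the union of all sets $U$ in the recursion. An edge with no end in $U^*$ is never cut, so it belongs to the output.

The priority outside the boundary at least halves in each step, so the depth is $O(\log n)$. We route cut edges as in~\eqref{eq:route}. By induction, every edge of every call has expected stretch at most $(1+O(\gamma+1)/k)^{O(\log n)}$. For $\gamma\le g$ this is at most some $D=k^{O(1)}$. For $\gamma=0$ it is $O(1)$.

For $\gamma=0$ we can say more. A vertex $v$ is outside the boundary in at most
\[
\lambda(v)=1+\log^+\frac{\Pi}{\max\{\pi(v),n_0\}}
\]
calls that perform a cut. Hence $\Pr[v\in U^*]=O(\lambda(v)/k)$. An edge $uv$ belongs to the output once both ends are in the boundary. Before that, it passes through at most $\lambda(u)+\lambda(v)$ cuts. Each replaces it by a route of expected length $O(\ell(uv)/k)$, counting length zero when it is not cut. This route is later stretched by $O(1)$ in expectation. So $uv$ has expected stretch $1+O(\lambda(u)+\lambda(v))/k$.

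\paragraph{Removing the genus.} Before the basic recursion we perform a nested cut. Given $y$, use the same $w$ and the mass $m(v)=y_v+\sum_{e\ni v}y_e$. Choose $J=O(\log k)$ with $10^J\ge kD$. In round $j=1,\dots,J$, apply Lemma~\ref{lm:surfacecut} with $t=k/j^2$ to every piece of positive genus.

The pieces cut in round $j$ each have mass at most $2\cdot10^{1-j}$, and their genera sum to at most $g$. Thus the detours and the masses of the sets $U$ sum to
\[
O\Bigl(\sum_j\frac{gj^2}{k}\,10^{-j}\Bigr)=O(g/k).
\]
The final pieces of positive genus have total mass at most $2g\,10^{-J}$.

Use the same charges as before, and add a charge of $D$ to each vertex in a final piece of positive genus. The $y$-weighted charge is $O(g/k)$. By Lemma~\ref{lm:minimax}, we can sample a nested cut with expected charge $O(g/k)$ on every vertex and edge.

Run the basic recursion on each final piece. Then join each portal of the nested cut to all vertices of the piece in which it was chosen, and add it to all bags for that piece. A bag gains $\sum_jk/j^2=O(k)$ vertices, of which $O(Ja^3)=O(k/a)$ are marked. As the set $U$ of the lemma, return the union of the sets $U$ from both stages. Items 1 and 2 hold.

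An edge cut in the nested cut is routed directly through a portal, which adds $O(g/k)$ to its expected stretch. A vertex lies in a final piece of positive genus with probability $O(g/(kD))$, so these pieces add another $O(g/k)$. Together with the bounds for genus zero, this proves item 3.\qed

\section{Matching Lower Bounds}\label{sec:lower}

Put $t=\tau(n,h,\eps)+1$. Take any $K_h$-minor-free graph $G$ with at most $n$ vertices and any probability distribution on its edges. By averaging, some dominating host $H$ with bags of size at most $t$ has average stretch at most $1+\eps<2$.

For an integer $D\ge1$, call a unit edge $uv$ \emph{long} if $d_H(u,v)>D$. For $Z\subseteq V(H)$, let $Z^D=\{v\in V(G):d_H(v,Z)\le D\}$. By domination, $Z^D$ is a union of $|Z|$ sets of diameter at most $2D$ in $G$. If a unit edge avoids $Z^D$ and is not long, then its ends lie in the same component of $H-Z$.

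We begin with the grid argument of Carroll and Goel~\cite{CG04}, keeping track of the stretch in excess of $1$.

\begin{lemma}\label{lm:grid}
$t=\Omega(\min\{\sqrt n,T_1\})$.
\end{lemma}
\begin{proof}
Let $G$ be the $M\times M$ grid with $M=\lfloor\sqrt n\rfloor$, with the uniform distribution on edges. Let $c$ be a large integer; we may assume $t\le M/(2c)$. Fix $D$ with $2\le D\le M/(ct)$ and put $L=ctD$. Some union $Z$ of $O(M^2/L^2)$ bags leaves at most $L^2/4$ grid vertices in each component of $H-Z$.

The grid contains at least $M^2/(4L^2)$ disjoint $L\times L$ blocks. Call a row or column of a block \emph{dirty} if it contains a long edge or a vertex of $Z^D$. Each block has at least $L/2$ dirty lines. Otherwise a clean column and the clean rows would put $L^2/2$ vertices in one component of $H-Z$.

The set $Z^D$ meets $O(D|Z|)=O(M^2/(cL))$ lines. So there are $\Omega(M^2/(tD))$ edges of stretch more than $D$. Summing over $D$ gives $\eps t=\Omega(\log(2+\sqrt n/t))$. This implies $\eps t=\Omega(\log(2+\eps^2n))$.
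\end{proof}

The second construction combines an expander made of grids, in the spirit of~\cite{GHT84}, with recursive edge replacement as in~\cite{GNRS04,CJLV08}.

\begin{lemma}\label{lm:genus}
If $h$ is sufficiently large, then $t=\Omega(\min\{n,h\sqrt n,T_2\})$.
\end{lemma}
\begin{proof}
Let $g$ be the largest even integer below $c\min\{h^2,n\}$, for a small constant $c$. Take a cubic graph on $g$ vertices with constant edge expansion. Replace each vertex by an $L\times L$ grid. Replace each edge by a matching that joins two sides in order, using three different sides of each grid. Finally subdivide every edge once, and give all edges unit length.

The resulting graph $\Gamma_L$ is bipartite and has maximum degree at most $4$. It has $O(gL^2)$ edges and Euler genus at most $g$. For small $c$ it is therefore $K_{h-2}$-minor-free.

\emph{Many edges are long.} For a small constant $\alpha$, deleting at most $\alpha gL$ vertices of $\Gamma_L$ leaves a component with more than half of the grid vertices. To see this, replace each deleted subdivision vertex by a neighbor. At most $4\alpha g$ grids lose $L/4$ or more vertices. In any other grid, the intact rows and columns form a connected set containing more than $3/4$ of the grid and of each side. These sets are joined in adjacent grids. By expansion, at least $0.9g$ of them lie in one component.

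Suppose that $G$ contains $\Gamma_L$, and that any two vertices of $\Gamma_L$ at distance at most $2D$ in $G$ are also that close in $\Gamma_L$. Choose a bag $Z$ that leaves at most half of the grid vertices in each component of $H-Z$. Deleting $Z^D$ and one end of each long edge leaves no component of $\Gamma_L$ with more than half of them. Hence
\begin{equation}\label{eq:long}
\text{$\Gamma_L$ has at least $\alpha gL-5^{2D}t$ long edges.}
\end{equation}

First take $G=\Gamma_1$, which has $3g$ edges, and $D=\lceil12/\alpha\rceil$. The average stretch is less than $2$, so~\eqref{eq:long} gives $t=\Omega(g)$. This proves the lemma if $n\le h^2$. From now on, $g=\Theta(h^2)$.

\emph{Amplification.} Set $D=3$ and $L=\lceil2\cdot5^6t/(\alpha g)\rceil=O(t/g)$. Form $G_1$ from $\Gamma_L$ by adding two \emph{poles}, each joined by edges of length $4$ to one side of the bipartition. The poles are at distance $9$, and no path of length at most $6$ passes through a pole. Obtain $G_{j+1}$ by replacing each edge of $G_j$ by a scaled copy of $G_1$ whose poles are the ends of that edge.

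These replacements preserve distances between existing vertices. The graph $G_1$ is $K_h$-minor-free even with an edge between its poles. So is $G_j$, which is a subgraph of a clique-sum of such graphs.

Let $e_1=O(t^2/g)$ be the number of edges of $G_1$. If $e_1>n$, then $t=\Omega(h\sqrt n)$. Otherwise take $G=G_j$ with $j=\lfloor\log n/\log e_1\rfloor=\Omega(\log n/\log t)$. It has at most $n$ vertices.

Choose an edge of $G_j$ in $j$ steps. In the current copy of $G_1$, choose a uniform edge of $\Gamma_L$ and extend it to a shortest path between the poles. Pick one of the three edges of this path with probability proportional to its length. Continue in the copy that replaced this edge.

Fix any host, and consider the stretch of the pair picked in each step. These stretches are at least $1$, and by the triangle inequality they form a submartingale. By~\eqref{eq:long}, applied to the current copy after scaling, each step has conditional probability at least $q=\Omega(1/L)=\Omega(h^2/t)$ of giving stretch more than $3$. Stopping at the first such step shows that the final expected stretch is at least $1+2(1-(1-q)^j)$.

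Thus $(1-q)^j\ge1-\eps/2$, which gives $qj\le\eps$. So $t\log t=\Omega(h^2\log n/\eps)$, and $t=\Omega(T_2)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
If $h$ is bounded, then $T_2=O(T_1)$, as one sees by treating $\eps\ge n^{-1/4}$ and $\eps<n^{-1/4}$ separately. So Lemma~\ref{lm:grid} suffices.

Let $h$ be large. If $\eps\ge n^{-1/2}$, then $T_1=O(\sqrt n)$, and the two lemmas together give the bound. If $n^{-3}\le\eps<n^{-1/2}$, then $T_1=O(T_2)$. If $\eps<n^{-3}$, then $T_2=\Omega(n)$. In the last two cases Lemma~\ref{lm:genus} suffices.
\end{proof}

\section{Applications to Designing PTASes}\label{sec:apps}

The schemes in~\cite[Section 6]{Le26} sample a host on $V(G)$, solve the problem there in time $2^{O(t)}n^{O(1)}$ for treewidth $t$, and map each host edge back to a shortest path. They use the embedding as a black box. Substituting Corollary~\ref{cor:simple} removes the excluded minor from the exponent of $n$.

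\begin{corollary}
Every problem covered by the framework of~\cite[Section 6]{Le26}, including $k$-MST, $k$-TSP, and $k$-Stroll, has a randomized algorithm on $K_h$-minor-free graphs with expected approximation ratio $1+\eps$ and running time $f(h)\,n^{O(1/\eps)}$.
\end{corollary}

\end{document}
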